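\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\col}{col}

\title{A short proof of a Schur-type theorem in shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for large $k$ and $N \geq \exp(\exp(k^9))$, some colour class of any $k$-colouring of the primes up to $N$ contains a solution to $p_1 - p_2 = p_3 - 1$. This implies the triple exponential bound of Wang.
\end{abstract}

\maketitle

\section{Introduction}

Schur's theorem~\cite{Sch17} says that, however the positive integers are finitely coloured, some colour class contains a solution to $x+y=z$. Quantitatively, the least $N$ for which every $k$-colouring of $[N]$ has this property lies between $3^k/2$ and $e\,k!$.

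Li and Pan~\cite{LP12} proved that the theorem remains true inside the shifted primes $\mb{P}-1$. Write $r_p(k)$ for the least $N$ such that, whenever the primes up to $N$ are $k$-coloured, there are primes $p_1,p_2,p_3 \leq N$ of one colour with
\begin{equation}\label{equation}
p_1 - p_2 = p_3 - 1.
\end{equation}
Their argument rests on Green's transference principle~\cite{Gre05} and gives a fourfold exponential bound for $r_p(k)$. Wang removed one exponential.

\begin{theorem}[Wang~\cite{Wan21}]\label{Wang bound}
For $k \geq 2$, $r_p(k) \leq \exp(\exp(\exp(k^{O(1)})))$.
\end{theorem}

The purpose of this note is to give a simpler proof, which turns out to remove another.

\begin{theorem}\label{main}
For all sufficiently large $k$, $r_p(k) \leq \exp(\exp(k^9))$.
\end{theorem}

Since $r_p$ is non-decreasing, Theorem~\ref{main} contains Theorem~\ref{Wang bound}.

Wang's proof consists of two nested iterations. The inner one is a counting version of the density increment argument of Ruzsa and Sanders~\cite{RS08}, and it finds many shifted primes in a difference set. The outer one, based on Sanders' bootstrapping method~\cite{San20}, discards a colour by intersecting the current set with a translate of a monochromatic set. A possible exceptional zero is carried through both, and it is redefined for each colour.

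We replace both iterations by one extremal choice. Join two integers when their distance is a shifted prime, so that the task is to find a monochromatic triangle. Among all sets $A$ and progressions $P \supseteq A$, take the pair which maximises a score rewarding the density of $A$ in $P$ and the length of $P$, and penalising the number of colours on the edges inside $A$. By maximality, $A$ has no density increment on subprogressions, and a single application of Plancherel's theorem then gives it a vertex of large degree. If there is no monochromatic triangle, the neighbours of that vertex in its most popular colour have a higher score than $A$, which is absurd. Exceptional zeros are disposed of beforehand: of two suitably spaced values of $N$, at least one is unaffected by them. The only substantial results we quote are the classical prime number theorem for progressions, with the accompanying facts about real zeros, and Vinogradov's exponential sum estimate.

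The ingredients have well-known sources. Passing to a monochromatic neighbourhood is the Greenwood--Gleason argument~\cite{GG55} for Ramsey's theorem. The Fourier analysis of Sections 3 and 4 is a streamlined form of that in~\cite{RS08, Wan21}. Using Page's theorem to select a good scale goes back at least to Maier~\cite{Mai81}, and~\cite{RS08} also compares two scales. Density increment and the elimination of colours are combined in~\cite{CP20, San20, Wan21}, and our extremal set is spread in a sense similar to that of Kelley and Meka~\cite{KM23}.

There have been two relevant advances since~\cite{Wan21}. Green~\cite{Gre24} obtained a power saving for sets with no difference in $\mb{P}-1$, and a recent preprint of OpenAI~\cite{OAI26} rules out Landau--Siegel zeros. The latter would remove the exceptional case from Wang's proof, though not the two iterations. Our proof of Theorem~\ref{main} uses neither.

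Notation is fixed in Section 2. In Section 3 we choose $N$ and estimate an exponential sum over primes. Section 4 finds the vertex of large degree, and Section 5 contains the extremal argument. In Section 6 we observe that~\cite{OAI26} turns our bound into a single exponential.

\section{Notation}

We write $[N]=\{1,\dots,N\}$ and $e(\theta)=e^{2\pi i\theta}$. Put $\Lambda'(m)=\log m$ if $m$ is prime and $\Lambda'(m)=0$ otherwise, and
$$\vartheta(x;\ell,b)=\sum_{m\leq x,\ m\equiv b \ (\mathrm{mod}\ \ell)}\Lambda'(m).$$
For finitely supported functions on $\mb{Z}$ we use
$$\widehat f(\theta)=\sum_n f(n)e(-n\theta),\qquad f*g(x)=\sum_n f(x-n)g(n),\qquad \|f\|_2^2=\sum_n|f(n)|^2.$$
Implied constants are absolute. We need the elementary bounds $\phi(q)\gg\sqrt q$ and $\sum_{q\leq Q}1/\phi(q)\ll\log Q$ for $Q \geq 2$.

Throughout, $t$ is a sufficiently large integer, which will be the number of colours, and
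$$R=\exp(2t^2),\qquad D=\exp(t^8).$$

\section{Fourier transform of the prime weight}

In this section we select a value of $N$ at which the primes are well distributed, and then carry out the usual major and minor arc estimates.

\subsection{Preliminaries}

By a \emph{real zero of conductor $q$} we mean a number $\beta\in[1/2,1)$ at which $L(s,\chi)$ vanishes for some primitive quadratic character $\chi$ modulo $q$. There is an absolute constant $c>0$ for which the following hold. They are weak forms of~\cite[Corollaries 11.10, 11.12 and 11.17]{MV07}; see also~\cite[Chapters 14 and 20]{Dav00}.
\begin{enumerate}[(Z1)]
\item For $Y\geq3$, at most one real zero of conductor at most $Y$ exceeds $1-c/\log Y$.
\item A real zero $\beta$ of conductor $q$ satisfies $1-\beta\geq c/q$.
\item If $x\geq2$, $(b,\ell)=1$ and $\ell\leq\exp(c\sqrt{\log x})$, then
$$\vartheta(x;\ell,b)=\frac{x}{\phi(\ell)}+O\left(x^\beta+x\exp(-c\sqrt{\log x})\right),$$
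where $\beta$ is the largest real zero of conductor dividing $\ell$, or $1/2$ if there is none.
\end{enumerate}

\begin{definition}
An integer $N$ is \emph{$t$-good} if $D^{13}\leq N\leq\exp(\exp(t))$ and
\begin{equation}\label{good}
\left|\vartheta(x;\ell,b)-1_{(b,\ell)=1}\frac{x}{\phi(\ell)}\right|\leq\frac{N}{D^{13}}
\end{equation}
for all $0\leq x\leq N$, all moduli $\ell\leq D^6$ and all integers $b$.
\end{definition}

\begin{lemma}\label{scale}
For every sufficiently large $k$ there is $t\in\{k,k^9\}$ such that $\lfloor\exp(\exp(t))\rfloor$ is $t$-good.
\end{lemma}

\begin{proof}
Call $t$ \emph{obstructed} if there is a real zero $\beta_t>1-e^{-t/2}$ of conductor at most $D^6=\exp(6t^8)$. Suppose that $k$ and $k^9$ are both obstructed. By (Z2),
$$1-\beta_k\geq c\exp(-6k^8)>\exp(-k^9/2)>1-\beta_{k^9},$$
so the two zeros are distinct. Both exceed $1-e^{-k/2}$ and have conductor at most $\exp(6k^{72})$. This contradicts (Z1).

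Take an unobstructed $t\in\{k,k^9\}$ and put $N=\lfloor\exp(\exp(t))\rfloor$. If $x\leq\sqrt N$ or $(b,\ell)>1$, then the left side of (\ref{good}) is $O(\sqrt N)$. Otherwise $\log x\gg e^t$, so (Z3) applies, with $\beta\leq1-e^{-t/2}$, and bounds it by $O(N\exp(-c'e^{t/2}))$ for an absolute $c'>0$. Both bounds are at most $N/D^{13}$ for large $t$.
\end{proof}

Until the end of Section 4, $N$ is $t$-good and $M,d$ are positive integers with
\begin{equation}\label{range}
M\geq N/D,\qquad d\leq D,\qquad d(M-1)<N.
\end{equation}
In particular $D^{12}\leq M\leq N$. Our weight is
$$\nu(n)=\frac{\phi(d)}{d}\Lambda'(dn+1)1_{[M-1]}(n),$$
and it satisfies $0\leq\nu\leq\log N\leq e^t$.

\subsection{The major arcs}

Say that $\theta$ is \emph{major} if $\theta=a/q+\delta$ with $(a,q)=1$, $1 \leq q\leq D^5$ and $|\delta|\leq D^6/N$.

\begin{prop}\label{major}
For $\theta=a/q+\delta$ as above,
$$|\widehat\nu(\theta)|\leq\frac{\min(M,|\delta|^{-1})}{\phi(q)}+O(M/D).$$
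Moreover, $\sum_{n\leq u}\nu(n)=u+O(M/D)$ for $0\leq u\leq M-1$.
\end{prop}

\begin{proof}
Let $0\leq u\leq M-1$. Splitting into classes modulo $q$ and applying (\ref{good}) with $\ell=dq$, we get
\begin{equation}\label{partial sums}
\sum_{n\leq u}\nu(n)e(-an/q)=\frac{\phi(d)}{d}\sum_{h=0}^{q-1}e(-ah/q)\,\vartheta(du+1;dq,dh+1)=\sigma u+O(qN/D^{13}),
\end{equation}
where
$$\sigma=\frac{\phi(d)}{\phi(dq)}\sum_{\substack{0\leq h<q\\(dh+1,q)=1}}e(-ah/q)=\frac{\phi(d)}{\phi(dq)}\sum_{s\mid q}\mu(s)\sum_{\substack{0\leq h<q\\ s\mid dh+1}}e(-ah/q).$$
The case $q=1$, in which $\sigma=1$, gives the second assertion.

The condition $s\mid dh+1$ defines either the empty set or a single class modulo $s$. Hence the innermost sum vanishes when $s<q$, and has at most one term when $s=q$. As $\phi(dq)\geq\phi(d)\phi(q)$, it follows that $|\sigma|\leq1/\phi(q)$. Partial summation in (\ref{partial sums}) gives
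$$\widehat\nu(\theta)=\sigma\int_0^{M-1}e(-\delta u)\,du+O\left((1+|\delta|M)qN/D^{13}\right).$$
The integral has modulus at most $\min(M,|\delta|^{-1})$, and the error is $O(N/D^2)=O(M/D)$.
\end{proof}

\subsection{The minor arcs}

Vinogradov's estimate~\cite[Chapter 25]{Dav00} states that if $X\geq2$, $(b,\ell)=1$ and $|\gamma-b/\ell|\leq\ell^{-2}$, then
\begin{equation}\label{Vinogradov}
S_X(\gamma):=\sum_{m\leq X}\Lambda'(m)e(-m\gamma)\ll(\log X)^4\left(\frac{X}{\sqrt\ell}+X^{4/5}+\sqrt{X\ell}\right).
\end{equation}
(The reference also counts proper prime powers, which contribute only $O(\sqrt X)$.)

\begin{prop}\label{minor}
If $\theta$ is not major, then $\widehat\nu(\theta)\ll M/D$.
\end{prop}

\begin{proof}
Put $X=d(M-1)+1\leq N$. Detecting the condition $m\equiv1\pmod d$ with additive characters,
$$\widehat\nu(\theta)=\frac{\phi(d)}{d}\cdot\frac1d\sum_{j=0}^{d-1}e\left(\frac{\theta+j}{d}\right)S_X\left(\frac{\theta+j}{d}\right).$$
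So $|\widehat\nu(\theta)|\leq|S_X(\gamma)|$ for some $\gamma$ with $d\gamma\equiv\theta\pmod1$. Dirichlet's approximation theorem supplies a reduced fraction $b/\ell$ with $\ell\leq N/D^5$ and $|\gamma-b/\ell|\leq D^5/(\ell N)$. Then $\theta$ is within $D^6/N$ of $db/\ell$ modulo $1$. As $\theta$ is not major, we must have $\ell>D^5$. Now (\ref{Vinogradov}) and $N\geq D^{13}$ give $S_X(\gamma)\ll e^{4t}ND^{-5/2}\ll M/D$.
\end{proof}

\section{Locating a vertex of large degree}

We show here that a set with no density increment has an element lying at a shifted prime distance from many others. The first step is to bound $\widehat\nu$ by the Fourier transforms of progressions. Let $H=\lfloor M/R^7\rfloor$, and let $w_q$ be the uniform probability measure on $\{q,2q,\dots,Hq\}$.

\begin{lemma}\label{majorant}
For every $\theta$,
$$|\widehat\nu(\theta)|\ll\frac{M}{R^2}+M\sum_{q\leq R^4}\frac{|\widehat{w_q}(\theta)|^2}{\phi(q)}.$$
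\end{lemma}

\begin{proof}
By Propositions~\ref{major} and~\ref{minor} and the bound $\phi(q)\gg\sqrt q$, the first term suffices unless $\theta=a/q+\delta$ with $q\leq R^4$, $|\delta|\leq R^2/M$ and $\widehat\nu(\theta)\ll M/\phi(q)$. In that case $hq\theta$ is within $1/R$ of an integer for each $h\in[H]$, so $|\widehat{w_q}(\theta)|\geq1/2$.
\end{proof}

\begin{lemma}\label{degree}
Let $B\subseteq[M]$ have size $\alpha M$, where $\alpha\geq1/R$. Suppose that
\begin{equation}\label{no increment}
\frac{|B\cap P'|}{|P'|}\leq\alpha\left(\frac{M}{|P'|}\right)^{1/t^5}
\end{equation}
for every arithmetic progression $P'\subseteq[M]$. Then there is $m\in B$ such that $d|m-n|+1$ is prime for at least $|B|/(2e^t)$ elements $n\in B$.
\end{lemma}

\begin{proof}
Put $f=1_B-\alpha1_{[M]}$. We claim that
\begin{equation}\label{variance}
\|f*w_q\|_2^2\ll\alpha^2M/t^3\qquad(q\leq R^4).
\end{equation}
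The value of $g=f*w_q$ at $x$ is the average of $f$ over $P_x=\{x-q,\dots,x-Hq\}$. Thus $0\leq g+\alpha\leq1$ and $\sum_xg(x)=0$. There are at most $M$ integers $x$ with $P_x\subseteq[M]$, and for these (\ref{no increment}) gives
$$g(x)+\alpha\leq\alpha(2R^7)^{1/t^5}=\alpha(1+O(t^{-3})).$$
For at most $2Hq\leq2M/R^3$ further integers $x$ the progression $P_x$ meets $[M]$, and $g$ vanishes everywhere else. Therefore
$$\|g\|_2^2=\sum_xg(x)(g(x)+\alpha)\ll\alpha^2M/t^3+M/R^3,$$
and (\ref{variance}) follows because $\alpha\geq1/R$.

Consider the symmetric bilinear form
$$T(f_1,f_2)=\sum_{m,n\in[M]}f_1(m)f_2(n)\nu(|m-n|).$$
By Plancherel's theorem, Lemma~\ref{majorant}, (\ref{variance}) and $\|f\|_2^2\leq\alpha M$,
$$|T(f,f)|\leq2\int_0^1|\widehat f(\theta)|^2|\widehat\nu(\theta)|\,d\theta\ll\frac{\alpha M^2}{R^2}+\frac{\alpha^2M^2}{t^3}\sum_{q\leq R^4}\frac1{\phi(q)}\ll\frac{|B|^2}{t}.$$
On the other hand, Proposition~\ref{major} shows that for each $m\in[M]$,
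$$\sum_{n\in[M]}\nu(|m-n|)=\sum_{n\leq m-1}\nu(n)+\sum_{n\leq M-m}\nu(n)=M(1+O(1/D)).$$
Consequently
$$T(1_B,1_B)=T(f,f)+2\alpha T(1_B,1_{[M]})-\alpha^2T(1_{[M]},1_{[M]})=|B|^2(1+O(1/t)).$$
So some $m\in B$ has $\sum_{n\in B}\nu(|m-n|)\geq|B|/2$. Since $\nu\leq e^t$, at least $|B|/(2e^t)$ terms of this sum are non-zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{scale} and the monotonicity of $r_p$, it is enough to prove the following.

\begin{prop}\label{good suffices}
If $t$ is sufficiently large and $N$ is $t$-good, then $r_p(t)\leq N$.
\end{prop}

\begin{proof}
Suppose that the primes up to $N$ are $t$-coloured with no monochromatic solution to (\ref{equation}). Join $x,y\in[N]$ by an edge when $|x-y|+1$ is prime, and give the edge the colour of that prime. This graph has no monochromatic triangle, since a triangle $x<y<z$ yields the solution
$$p_1=z-x+1,\qquad p_2=y-x+1,\qquad p_3=z-y+1.$$

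Let $\col(A)$ be the number of colours that occur on edges with both ends in $A$. Among all pairs $A\subseteq P\subseteq[N]$ in which $P$ is a non-empty arithmetic progression, choose one that maximises
$$\Phi(A,P)=\frac{|A|}{|P|}\cdot\left(\frac{|P|}{N}\right)^{1/t^5}\cdot e^{-2t\col(A)}.$$
Write $P=\{x_0+dn:n\in[M]\}$ and $|A|=\alpha M$. Each of the three factors is at most $1$, while their product is at least $\Phi([N],[N])\geq1/R$. Hence
$$\alpha\geq1/R\qquad\text{and}\qquad M\geq N\exp(-2t^7)\geq2N/D.$$
As $P\subseteq[N]$, we also have $d(M-1)<N$ and so $d\leq2N/M\leq D$. Thus (\ref{range}) holds.

For any progression $P'\subseteq P$ we have $\Phi(A\cap P',P')\leq\Phi(A,P)$ and $\col(A\cap P')\leq\col(A)$. These inequalities give (\ref{no increment}) for the set $B=\{n \in [M]:x_0+dn\in A\}$. By Lemma~\ref{degree}, some $x\in A$ has at least $|A|/(2e^t)$ neighbours in $A$. Let $A'$ consist of those that are joined to $x$ in the most popular colour, so that
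$$|A'|\geq\frac{|A|}{2te^t}>e^{-2t}|A|.$$
This colour occurs inside $A$. It does not occur inside $A'$, for such an edge would form a monochromatic triangle with $x$. Therefore $\col(A')\leq\col(A)-1$, and $\Phi(A',P)>\Phi(A,P)$. This contradicts the choice of $(A,P)$.
\end{proof}

\section{Concluding remarks}

The second exponential in Theorem~\ref{main} comes only from Lemma~\ref{scale}. The preprint~\cite{OAI26}, of which there are further accounts by Banks~\cite{Ban26} and Kerr~\cite{Ker26}, asserts that every real zero $\beta$ of conductor $q$ satisfies $1-\beta\gg1/\log q$. Granting this, $N=\lfloor\exp(t^{17})\rfloor$ is $t$-good for every large $t$. Indeed, the cases $x\leq\sqrt N$ and $(b,\ell)>1$ of (\ref{good}) are trivial as before. In the remaining case (Z3) applies with $1-\beta\gg t^{-8}$, and its error term is $O(N\exp(-c't^{17/2}))$ for an absolute $c'>0$, which is less than $N/D^{13}$. Proposition~\ref{good suffices} then gives
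$$r_p(k)\leq\exp(k^{17})$$
for large $k$, with no need for Lemma~\ref{scale}.

A bound of this shape is best possible apart from the exponent of $k$, since giving each prime $p$ the colour of $p-1$ in Schur's construction shows that $r_p(k)\geq3^k/2$. We have made no attempt to optimise the exponents $9$ and $17$.

\end{document}
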